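\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}

\title{Bounded geometry and growth, without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grimaldi and Pansu on the growth
types of metrics of bounded geometry on an open manifold. The metric is built
from one chain of warped cylinders, with one cylinder for each power of $2$.

\vspace{0.1cm} \noindent {\bf Keywords:} Bounded geometry, growth types,
finite topological type, warped products.

\vspace{0.1cm} \noindent {\bf MSC Subject:} 53C20.
\end{abstract}

\maketitle

\section{Introduction and results}

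This note deals with the volume growth of open manifolds of bounded geometry.
Once the underlying manifold is fixed, how freely can this growth be
prescribed? Following work of M.~Badura \cite{Ba}, and of L.~Funar and
R.~Grimaldi on linear growth \cite{FG1,G}, the question was answered by
R.~Grimaldi and P.~Pansu \cite{GP}. Our purpose is to give a short proof of
their theorem.

Throughout, $M$ is a smooth, connected, non-compact manifold without boundary,
of dimension $m\geq2$. (The restriction is implicit in \cite{GP}: a complete
line has linear growth.) We fix a point $o\in M$. An \emph{exhaustion} of $M$
is a sequence of compact $m$-dimensional submanifolds with boundary
$M_j\subset\inter M_{j+1}$ whose union is $M$.

Nondecreasing functions $v,w:\N\to\R_+$ are of the same \emph{growth type}
when, for some integer $A$ and every $n$, one has $w(n)\leq Av(An+A)+A$ and
$v(n)\leq Aw(An+A)+A$. The growth type of a metric on $M$ is that of
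$n\mapsto\vol B(o,n)$. Rescaling the metric does not affect it.

\begin{defi}
A Riemannian metric has \emph{bounded geometry} if its sectional curvature
satisfies $|K|\leq1$ and its injectivity radius is at least $1$. Such a metric
is complete.
\end{defi}

\begin{defi}
$M$ has \emph{finite topological type} if it has an exhaustion whose
boundaries $\partial M_j$ are pairwise diffeomorphic, and \emph{infinite
topological type} otherwise.
\end{defi}

\begin{defi}
Call $v:\N\to\R_+$ a \emph{bgd-function} if, for some $L>0$ and every $n$,
\[
1/L\leq v(n+2)-v(n+1)\leq L\,(v(n+1)-v(n)).
\]
\end{defi}

\begin{thm}[Grimaldi--Pansu]
\label{GPthm}
Let $v$ be a bgd-function.
\begin{enumerate}
\item When $M$ has finite topological type, it carries a metric of bounded
geometry with the growth type of $v$.
\item When $M$ has infinite topological type, it carries such a metric if and
only if $v(n)/n\to+\infty$.
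\end{enumerate}
\end{thm}

Our proof uses less than the bgd condition. Put
\[
\mu(v)=\liminf_{n\to\infty}\frac{v(n)}{n},
\]
and say that $v$ is \emph{at most exponential} if $v(n)=O(e^{\lambda n})$ for
some $\lambda$. This property depends only on the growth type of $v$, as do
the properties $\mu(v)>0$ and $\mu(v)=+\infty$. A bgd-function is increasing,
with increments between $1/L$ and $L^n(v(1)-v(0))$ for $n\geq1$. So it is at
most exponential and has $\mu(v)>0$. Theorem \ref{GPthm} is therefore contained
in the following statement.

\begin{thm}
\label{main}
Let $v:\N\to\R_+$ be nondecreasing. Then $M$ carries a metric of bounded
geometry with the growth type of $v$ if and only if $v$ is at most exponential
and
\begin{enumerate}
\item $\mu(v)>0$, when $M$ has finite topological type;
\item $\mu(v)=+\infty$, when $M$ has infinite topological type.
\end{enumerate}
\end{thm}

In \cite{GP}, the growth is produced by a tree, along which five kinds of
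pieces are glued. This calls for two normalizations of $v$, and for estimates
on the heights and slice volumes of the pieces. A.~Das and S.~Maity \cite{DM}
completed that argument for manifolds with several ends. We keep two ideas from
these proofs. One is to separate the pieces of an exhaustion by long cylinders,
which \cite{GP} attributes to Grimaldi, see \cite{G}. The other is to rescale
each piece and restore the size of its boundary with a warped collar. The rest
is replaced with the intermediate value theorem, applied once for each power
of $2$. Nothing needs to be known about the shape of the pieces, and the number
of ends plays no role. A sketch is given in subsection \ref{scheme}.

The realization of increasing functions of growth greater than linear and at
most exponential, with no bgd condition, is also stated by P.~Schweitzer
\cite[Proposition 2.7]{S}, and we claim no priority for that part of Theorem
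\ref{main}. The same paper modifies metrics by inserting large balloons. Our
comparison of proofs refers to \cite{GP} and \cite{DM} only.

No result of the papers mentioned so far is used below. We rely on volume
comparison, Klingenberg's lemma, the formulas for warped products and, for
necessity only, the Cheeger--Gromov compactness theorem. As a by-product,
Corollary \ref{bgd} gives a criterion for a growth type to contain a
bgd-function, which was asked for in \cite{GP}.

\section{Necessary conditions}

In this section $M$ has a metric of bounded geometry. We write
$\rho=d(o,\cdot)$ and $w(n)=\vol B(o,n)$.

\subsection{Linear and exponential bounds}
\label{bounds}

By Bishop's inequality, $w(n)$ is at most the volume of a hyperbolic ball of
radius $n$, so $w$ is at most exponential. By G\"unther's inequality, all balls
of radius $\frac12$ have volume at least some $c=c(m)>0$. The ball $B(o,n)$
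contains $n$ disjoint such balls, centered on a ray issuing from $o$. Hence
$\mu(w)\geq c$.

\subsection{Finite topological type}

It remains to prove the following.

\begin{prop}
\label{finite}
If $\mu(w)<+\infty$, then $M$ has finite topological type.
\end{prop}

For linear growth this is the theorem of Funar and Grimaldi \cite{FG1}, and it
is observed in \cite{GP} that their proof extends. That proof combines the
Cheeger--Gromov chopping theorem with Cheeger's finiteness theorem, see
\cite[Section 2]{FG2}. We start from the same annuli of bounded volume, but
then choose a single hypersurface in their limit. We use the compactness
theorem \cite[Chapter 11]{P} in the following form.

\medskip
\noindent\emph{Let $(N_j,x_j)$ be pointed connected Riemannian $m$-manifolds
of bounded geometry, and let $R>0$. After passing to a subsequence, there are a
compact connected Riemannian $m$-manifold with boundary $W$ and smooth
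$2$-Lipschitz embeddings $\phi_j:W\to N_j$ such that
$B(x_j,R)\subset\phi_j(\inter W)$.}
\medskip

\noindent Here $W$ is a compact connected domain containing the ball of radius
$2R$ in a pointed $C^{1,\alpha}$ limit.

\begin{proof}[Proof of Proposition \ref{finite}]
We pass to subsequences freely. If $w(n+2)-w(n-2)$ tended to infinity, so would
$w(n)/n$. Thus there are integers $r_j\to\infty$ and a constant $C$ with
$w(r_j+2)-w(r_j-2)\leq C$. Let $A_j=\{|\rho-r_j|\leq1\}$. A maximal
$1$-separated subset $\{x_j^a\}$ of $A_j$ has at most $C/c$ points, since the
balls $B(x_j^a,\frac12)$ are disjoint and lie in
$B(o,r_j+2)\setminus B(o,r_j-2)$.

We may assume that the number of these points does not depend on $j$, and that
each sequence $d(x_j^a,x_j^b)$ is either bounded or tends to infinity.
Boundedness is an equivalence relation on the indices $a$. Keep one index in
each class. The remaining points drift apart, and
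$A_j\subset\bigcup_aB(x_j^a,R)$ for some $R$ independent of $j$.

Apply the compactness theorem to each sequence $(M,x_j^a)$. The images of the
resulting manifolds $W^a$ have bounded diameter, so they are disjoint for large
$j$. We get one compact manifold $W=\coprod_aW^a$ and embeddings
$\phi_j:W\to M$ with
\[
A_j\subset\phi_j(\inter W).
\]
The functions $\rho_j=\rho\circ\phi_j-r_j$ are uniformly bounded, and
$2$-Lipschitz on each $W^a$. By Ascoli's theorem, we may assume that they
converge uniformly. Approximating the limit and using Sard's theorem, we find a
smooth function $f$ on $W$, with $0$ as a regular value, such that
\[
|f-\rho_j|<\tfrac12\quad\text{for all large }j.
\]
Let $V=f^{-1}(0)$. Then $\phi_j(V)\subset\{|\rho-r_j|<\frac12\}\subset A_j$, so
$V$ is a closed hypersurface in $\inter W$. Consider the compact set
\[
M_j=\{\rho\leq r_j-1\}\cup\phi_j(\{f\leq0\}).
\]
It contains $\{\rho\leq r_j-\frac12\}$ and is contained in
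$\{\rho<r_j+\frac12\}$. In the open set $\{|\rho-r_j|<1\}$ it is defined by the
inequality $f\circ\phi_j^{-1}\leq0$. Hence $M_j$ is a submanifold with boundary
$\phi_j(V)\cong V$, and a subsequence of the $M_j$ is an exhaustion.
\end{proof}

\section{Sufficient conditions}

From now on, $M$ and $v$ satisfy the conditions of Theorem \ref{main}.

\subsection{Scheme of the construction}
\label{scheme}

The growth type of $v$ is determined by the values $v(2^k)$. It is therefore
enough to add the volume $v(2^k)-v(2^{k-1})$ somewhere at distance about $2^k$
from $o$. Now a cylinder of length $\ell$ can be inflated, within fixed
curvature bounds, so as to gain any volume up to $e^{\lambda\ell}-1$. We call
the result a bead, and we line up beads of lengths $2^k$. The topology of $M$
comes from the pieces of an exhaustion, which are slipped between the beads.
Each piece is put so far out that its size no longer matters.

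\subsection{Tubes and beads}

\begin{defi}
A \emph{section} is a closed Riemannian $(m-1)$-manifold $(V,h)$, possibly
disconnected, of bounded geometry and of volume at least $1$. For
$\Lambda\geq1$, a \emph{$\Lambda$-tube} over $V$ is a product $I\times V$,
where $I$ is an interval, with a smooth metric
\[
dt^2+e^{2u(t)}h,\qquad u\geq0,\quad|u'|\leq\Lambda,\quad|u''|\leq\Lambda.
\]
\end{defi}

Any nonempty closed Riemannian $(m-1)$-manifold becomes a section after
rescaling. Below, a \emph{geodesic loop} is a nonconstant geodesic segment
whose endpoints coincide. In a manifold of bounded geometry, it has length at
least $2$.

\begin{lem}
\label{tube}
In a $\Lambda$-tube, $|K|\leq2\Lambda^2$ and every geodesic loop has length at
least $2$.
\end{lem}

\begin{proof}
We use the formulas of \cite[Section 7]{BO}. Each sectional curvature is a
convex combination of $-u''-u'^2$ and of a number $e^{-2u}K_h-u'^2$, where
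$K_h$ is a sectional curvature of $h$. (Only the first term occurs if $m=2$.)
This gives the bound on $K$.

Along a geodesic $\gamma=(t,\sigma)$, the field $e^{2u}\sigma'$ is parallel for
$h$. If it vanishes, $\gamma$ is a vertical segment, and is not a loop.
Otherwise $\sigma$ is a reparametrized nonconstant geodesic of $h$. If $\gamma$
is a loop, so is $\sigma$, which then has length at least $2$. Since $u\geq0$,
$\gamma$ is at least as long as $\sigma$.
\end{proof}

\begin{lem}
\label{bead}
For every $\lambda\geq1$ there is $\Lambda\geq1$ with the following property.
Given a section $V$, a length $\ell\geq2$ and a number
$\delta\in[0,e^{\lambda\ell}-1]$, there is a $\Lambda$-tube $[0,\ell]\times V$
of volume $\ell\vol V+\delta$, with $u=0$ near both ends.
\end{lem}

We call this tube a \emph{bead} of length $\ell$ and \emph{excess} $\delta$.

\begin{proof}
Fix a smooth $\chi:[0,1]\to[0,1]$, equal to $0$ near the endpoints and to $1$
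on $[\frac14,\frac34]$. Let
$\Lambda=\lambda\max(\|\chi'\|_\infty,\|\chi''\|_\infty)$. For each
$s\in[0,\lambda\ell]$, the function $u(t)=s\chi(t/\ell)$ defines a
$\Lambda$-tube. Its excess
\[
\vol V\int_0^\ell\big(e^{(m-1)s\chi(t/\ell)}-1\big)\,dt
\]
is continuous in $s$. It vanishes at $s=0$, and is at least
$\frac\ell2(e^{\lambda\ell}-1)\geq\delta$ at $s=\lambda\ell$. So it takes the
value $\delta$.
\end{proof}

\subsection{The pieces}
\label{pieces}

\begin{lem}
\label{exh}
After multiplying $v$ by a constant, one can find an exhaustion by connected
submanifolds $M_j\ni o$, $j\geq0$, and metrics $h_j$ on $V_j=\partial M_j$, such
that each $(V_j,h_j)$ is a section of volume less than $\mu(v)$.
\end{lem}

\begin{proof}
Take an exhaustion with $o\in M_0$, with diffeomorphic boundaries if $M$ has
finite topological type. Replace each term with its component containing $o$.
This is still an exhaustion, because $M$ is path connected. Make each $V_j$ a
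section, choosing isometric metrics on diffeomorphic ones. If $M$ has infinite
type, then $\mu(v)=+\infty$ and we are done. If $M$ has finite type, each $V_j$
is diffeomorphic to a union of components of one closed manifold. Then
$\vol V_j$ takes finitely many values, and since $\mu(v)>0$, a large multiple
of $v$ will do.
\end{proof}

Let $Q_0=M_0$ and $Q_j=M_j\setminus\inter M_{j-1}$ for $j\geq1$. Choose a metric
on $Q_j$ equal to $dt^2+h_i$ on a collar of each $V_i\subset\partial Q_j$.
Multiply it by $e^{2c_j}$, where $c_j\geq0$ is so large that the collars have
width at least $1$ and that the double of $Q_j$, a closed manifold, has bounded
geometry. The collars are now tubes with $u=c_j$. Prolong each of them outwards
by a $1$-tube along which $u$ goes down from $c_j$ to $0$, and is constant near
both ends. This is possible on a long enough interval. Call the result $P_j$.
It is diffeomorphic to $Q_j$, and its metric is again $dt^2+h_i$ near the
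boundary.

Since $M_j$ is connected, every component of $P_j$, $j\geq1$, meets the lower
boundary $V_{j-1}$. By compactness, there is a number $D_j$ such that every
point of $P_j$ is joined to the lower boundary by a path in $P_j$ of length at
most $D_j$. Put $D_0=\operatorname{diam}P_0$. Only the numbers $D_j$,
$\vol P_j$ and $\vol V_j$ will enter the growth estimate.

\subsection{End of the proof of Theorem \ref{main}}
\label{end}

Choose $\lambda\geq1$ with $v(n)\leq e^{\lambda n}-1$ for all $n\geq1$, and let
$\Lambda$ be given by Lemma \ref{bead}. Since $v\to\infty$ and
$\vol V_i<\mu(v)$, there are integers $1\leq k_0<k_1<\cdots$ such that, for all
$j$ and all $k\geq k_j$,
\begin{equation}
\label{late}
\sum_{i\leq j}D_i\leq2^k,\qquad
\sum_{i\leq j}\vol P_i\leq v(2^k),\qquad
2^k\max_{i\leq j}\vol V_i\leq v(2^k).
\end{equation}
For $k_j\leq k<k_{j+1}$, let $C_k$ be a bead over $V_j$, of length $2^k$ and of
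excess
\[
\delta_k=v(2^k)-v(2^{k-1})\ \text{ if }k>k_0,\qquad\delta_{k_0}=v(2^{k_0}).
\]
It exists because $0\leq\delta_k\leq v(2^k)\leq e^{\lambda2^k}-1$. Glue end to
end, by the identity maps of the $V_j$, the terms of the chain
\[
P_0,\ C_{k_0},\dots,C_{k_1-1},\ P_1,\ C_{k_1},\dots,C_{k_2-1},\ P_2,\ \dots
\]
The metrics fit together smoothly. The manifold obtained is $M$ with a cylinder
inserted along each $V_j$, so it is diffeomorphic to $M$.

\subsubsection{Growth}

Let $X_k$ be the union of the terms of the chain up to and including $C_k$, and
let $j$ be such that $k_j\leq k<k_{j+1}$. The excesses of the beads of $X_k$ add
up to $v(2^k)$, and their lengths add up to less than $2^{k+1}$. By
\eqref{late},
\begin{equation}
\label{volume}
v(2^k)\leq\vol X_k\leq
v(2^k)+2^{k+1}\max_{i\leq j}\vol V_i+\sum_{i\leq j}\vol P_i\leq4v(2^k).
\end{equation}
A path from $o$ which leaves $X_k$ must cross $C_k$, so it has length at least
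$2^k$. Conversely, from any point of $X_k$ one can walk down the chain to $o$,
following a vertical segment in each bead and a path of length at most $D_i$ in
each $P_i$. By \eqref{late}, the total length is less than $2^{k+1}+2^k$. Thus
\begin{equation}
\label{balls}
B(o,2^k)\subset X_k\subset B(o,2^{k+2}).
\end{equation}
Given $n\geq2^{k_0}$, choose $k$ with $n\leq2^k<2n$. Then \eqref{volume} and
\eqref{balls} yield
\[
\vol B(o,n)\leq4v(2n),\qquad v(n)\leq\vol B(o,8n).
\]
So the metric has the growth type of $v$. It is complete by \eqref{balls},
since the $X_k$ are compact.

\subsubsection{Bounded geometry}

Let $T_j$ be the part of the manifold lying between $Q_j$ and $Q_{j+1}$.
Together with the two adjacent collars of width $1$, it forms a single
$\Lambda$-tube over $V_j$. By Lemma \ref{tube} and the choice of the $c_j$, we
have $|K|\leq2\Lambda^2$ everywhere.

Suppose that a geodesic loop has length less than $2$. It cannot lie in some
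$Q_j$, whose double has bounded geometry. So it meets some $T_j$ and stays at
distance less than $1$ from it. It then lies in the tube just described, which
contradicts Lemma \ref{tube}.

Multiply the metric by $2\Lambda^2$. Now $|K|\leq1$, and geodesic loops still
have length at least $2$. Klingenberg's lemma \cite[Chapter 5]{CE} states that,
in a complete manifold with $K\leq1$, the injectivity radius at a point is at
least the smaller of $\pi$ and half the length of the shortest geodesic loop at
that point. Hence the rescaled metric has bounded geometry, and it has the
growth type of $v$. With subsection \ref{bounds} and Proposition \ref{finite},
this proves Theorem \ref{main}, and thus Theorem \ref{GPthm}. \qed

\subsection{Growth types of bgd-functions}

\begin{cor}
\label{bgd}
The growth type of a nondecreasing function $v$ contains a bgd-function if and
only if $v$ is at most exponential and $\mu(v)>0$.
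\end{cor}

\begin{proof}
Necessity was noted in the introduction. Conversely, take $m=2$, let $V$ be a
circle of length $2$, and choose $\lambda$ and $\Lambda$ as in subsection
\ref{end}. Line up beads over $V$ of lengths $2^k$ and excesses $\delta_k$, for
$k\geq k_0=1$. They form a $\Lambda$-tube $[0,\infty)\times V$. Let
$w(n)=2\int_0^ne^{u(t)}\,dt$ be the area of $[0,n]\times V$. Since $u\geq0$ and
$|u'|\leq\Lambda$, this is a bgd-function with $L=e^\Lambda$. For
$n=2^{k+1}-2$ we have $w(n)=v(2^k)+2n$. So $w$ has the growth type of
$v(n)+n$, which is that of $v$ because $\mu(v)>0$.
\end{proof}

\end{document}
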